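\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathscr{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Split}{Split}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Difference Galois theory via Pierce stalks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the difference Galois correspondence of Toma\v{s}i\'c and Wibmer, which classifies split difference algebras by actions of a \emph{difference profinite Galois groupoid}. We realise this groupoid as the groupoid of isomorphisms between \emph{Pierce stalks}, and recover an algebra as the ring of \emph{equivariant functions} on its space of points. Both directions of the equivalence then follow from the computation of one kernel. The proof relies only on Stone duality and the basic properties of flat modules.
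\end{abstract}

\maketitle

\section{Introduction}

\subsection{Difference algebra}

Our rings are commutative with $1$. A \emph{difference ring} is a ring $R$ with an endomorphism $\sigma_R$, which need be neither injective nor surjective. A \emph{difference profinite space} is a profinite space $X$ with a continuous self-map $\sigma_X$. Morphisms of either kind commute with these operators, and we often omit the subscripts. We write $\cP$ for the category of difference profinite spaces.

The two notions are linked by the \emph{Pierce spectrum}
$$
S(R),
$$
the profinite space of connected components of $\Spec(R)$. It is functorial, so the Pierce spectrum of a difference ring is an object of $\cP$.

\subsection{Difference Galois correspondence}

Let $L/k$ be an extension of difference rings, and let $f$ be the corresponding morphism in the opposite category. A $k$-algebra $A$ is \emph{split} by $L$ if, informally, $L\otimes_kA$ is a profinite family of components of $L$. The opposite of the category of split difference $k$-algebras is denoted $\Split_k(f)$. Precise definitions of these terms, and of the hypotheses below, are in \ref{def-split} and \ref{def-clss}.

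The following is the main theorem of Toma\v{s}i\'c and Wibmer \cite[Theorem~3.28]{TW}. We prove it as Theorem~\ref{main}.

\begin{theorem*}[Difference Galois correspondence]
Suppose that the ring extension underlying $L/k$ is auto-split and componentially locally strongly separable. Then
$$
\Gal[f]=\bigl(S(L\otimes_kL)\rightrightarrows S(L)\bigr)
$$
is a groupoid in $\cP$, and $A\mapsto S(L\otimes_kA)$ defines an equivalence
$$
\Split_k(f)\simeq[\Gal[f],\cP]
$$
with the category of its actions in $\cP$.
\end{theorem*}

\subsection{Earlier proofs}

Without difference operators, the correspondence goes back to Magid \cite{magid-groupoids}, \cite{magid}. Its categorical form is due to Janelidze \cite{janelidze}; see also \cite{CJM} and \cite{BJ}. The proof in \cite{TW} builds on this work in three stages.
\begin{enumerate}
\item Results of Magid and Janelidze show that the underlying ring extension is of \emph{relative Galois descent}. This comprises monadicity of base change and two conditions on the Pierce adjunction.
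\item The adjunction and the three conditions are lifted to difference objects, using Beck's monadicity criterion.
\item Janelidze's theorem \cite[5.1.24]{BJ} is applied. It rests on the monadicity of a second functor, and on the identification of its monad with that of the groupoid.
\end{enumerate}
The difference theory is also discussed in \cite{topos}. The later work \cite{NT} on differential schemes uses descent together with an indexed form of categorical Galois theory.

\subsection{A proof by equivariant functions}

We treat ring elements as functions with values in the \emph{stalks} $L_u$, $u\in S(L)$, which are the coordinate rings of the connected components. The proof then has three steps.
\begin{enumerate}
\item For $A$ split, the points of $S(L\otimes_kA)$ are the $k$-homomorphisms $A\to L_u$. In particular, $G=S(L\otimes_kL)$ consists of the $k$-isomorphisms between stalks. It acts by composition of maps, so the axioms for groupoids and actions are automatic.
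\item Given an action of $G$ on $X$, let $A$ be the ring of functions on $X$ with
$$
a(gx)=g(a(x)).
$$
By flatness, $L\otimes_kA$ is the ring of functions of pairs $(g,x)$ with
$$
F(h,gx)=F(hg,x).
$$
These are the functions of $gx$ alone, so we recover $X$ from $A$.
\item By faithful flatness, the same computation recovers every split algebra from its space of points.
\end{enumerate}
No adjunctions, monads or descent theorems are used, and neither is the structure theory of separable algebras. The difference operators need no separate theory: they are governed by the single formula \eqref{sigma-fn}.

Several ingredients are classical, and we prove them all. Stalks and the representation of a ring by functions are due to Pierce \cite{pierce}. Groupoids of isomorphisms between components appear in Villamayor and Zelinsky \cite{VZ}, and in the profinite setting in \cite{magid-groupoids}. Our trivial algebras are Janelidze's trivial coverings, and Lemma~\ref{base-change} is a form of their stability under pullback. The use of flatness in step (2) is Grothendieck's argument for descent \cite[VIII]{sga1}, written in terms of functions. For fields, the description in step (1) is in \cite[3.41, 3.42]{TW}. Our contribution is a proof in which this description, carried over to arbitrary rings, replaces all three stages above.

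\subsection{Layout of the paper}

Section~\ref{s:pierce} gives the definitions and states four elementary lemmas, whose proofs are in Appendix~\ref{ap:proofs}. Section~\ref{s:galois} constructs the groupoid and proves the correspondence.

\section{Pierce spectra}\label{s:pierce}

In this section we represent rings by functions and state the hypotheses of the main theorem. Difference operators enter in \ref{diff-str}.

\subsection{Stalks}

A ring is \emph{connected} if it has exactly two idempotents, $0\neq1$. For a ring $R$, let $S(R)$ be the set of ultrafilters of its Boolean algebra of idempotents. By Stone duality, $S(R)$ is a profinite space, and $e\mapsto D(e)=\{x:e\in x\}$ identifies that Boolean algebra with the algebra of clopen subsets. The \emph{stalk} at $x\in S(R)$ is
$$
R_x=R/(1-e:e\in x).
$$
We write $r(x)$ for the image of $r\in R$ in $R_x$.

\begin{lemma}[Pierce]\label{pierce}
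Let $R$ be a ring.
\begin{enumerate}
\item We have $r(x)=0$ if and only if $re=0$ for some $e\in x$. In particular, the zero set of $r$ is open.
\item Every stalk is connected, and every homomorphism from $R$ to a connected ring factors through exactly one stalk.
\item The map $R\to\prod_xR_x$ is injective. Its image consists of the families which agree, locally on $S(R)$, with an element of $R$.
\end{enumerate}
\end{lemma}

\subsection{Trivial algebras}

A homomorphism $R\to M$ induces a continuous map $p:S(M)\to S(R)$, where $R_{p(x)}$ is the stalk through which $R\to M_x$ factors. We call the $R$-algebra $M$ \emph{trivial} if all the maps
$$
R_{p(x)}\to M_x
$$
are bijective. In that case we use them to regard $m(x)$ as an element of $R_{p(x)}$.

\begin{lemma}[Base change]\label{base-change}
Let $M$ be a trivial $R$-algebra and $N$ any $R$-algebra. The maps $N\to N\otimes_RM\leftarrow M$ induce a homeomorphism
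$$
S(N\otimes_RM)\simeq S(N)\times_{S(R)}S(M),
$$
and the stalk at $(y,x)$ is $N_y\otimes_RM_x\simeq N_y$. In particular, $N\otimes_RM$ is a trivial $N$-algebra.
\end{lemma}

\begin{notation}
For a profinite space $X$, let $C(X)$ be the ring of locally constant functions $X\to\Z$. There is a natural homomorphism $\eta_R:C(S(R))\to R$ which sends the characteristic function of $D(e)$ to $e$. For a continuous map $p:X\to S(R)$, put
$$
C_R(X)=R\otimes_{C(S(R))}C(X).
$$
For each $R$-algebra $M$, the map $\eta_M$ extends to an $R$-algebra homomorphism
$$
c_M:C_R(S(M))\to M.
$$
Finally, let $\Gamma(X,R)$ be the $R$-algebra of functions $m$ on $X$, with $m(x)\in R_{p(x)}$, which are locally of the form $x\mapsto r(p(x))$ with $r\in R$.
\end{notation}

\begin{lemma}\label{functions}
Let $M$ be an $R$-algebra, and $X$ a profinite space over $S(R)$.
\begin{enumerate}
\item If $M$ is trivial, then $m\mapsto(x\mapsto m(x))$ identifies $M$ with $\Gamma(S(M),R)$.
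\item The $R$-algebra $C_R(X)$ is trivial, and $C(X)\to C_R(X)$ identifies its spectrum with $X$. Thus $C_R(X)=\Gamma(X,R)$.
\item The algebra $M$ is trivial if and only if $c_M$ is bijective.
\end{enumerate}
\end{lemma}

\subsection{Difference structures}\label{diff-str}

If $R$ is a difference ring and $X\to S(R)$ is a morphism in $\cP$, then $\Gamma(X,R)=C_R(X)$ is a difference $R$-algebra by functoriality. For difference data, the identifications of spectra in \ref{base-change} and \ref{functions} are isomorphisms in $\cP$, because they are induced by homomorphisms of difference rings.

For $u\in S(R)$, the operator $\sigma_R$ induces a map $R_{\sigma(u)}\to R_u$, which we also denote by $\sigma_R$. If $M$ is a difference $R$-algebra, the corresponding map $M_{\sigma(x)}\to M_x$ is compatible with it. Hence, for $M$ trivial,
\begin{equation}\label{sigma-fn}
(\sigma m)(x)=\sigma_R\bigl(m(\sigma(x))\bigr).
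\end{equation}

\subsection{Split and separable extensions}

We recall the terminology of \cite[3.1, 3.13]{TW}.

\begin{definition}\label{def-split}
Let $k\to L$ be a homomorphism of rings, or of difference rings. An algebra $A$ over $k$, of the same kind, is \emph{split} by $L$ if
$$
c_{L\otimes_kA}:C_L(S(L\otimes_kA))\to L\otimes_kA
$$
is an isomorphism. We call $L/k$ \emph{auto-split} if $L$ is split by $L$.
\end{definition}

A bijective homomorphism of difference rings is an isomorphism. So, by \ref{functions}(3), in both settings
\begin{equation}\label{split-trivial}
A\text{ is split by }L\iff L\otimes_kA\text{ is a trivial }L\text{-algebra}.
\end{equation}

\begin{definition}\label{def-clss}
A ring extension $R\subseteq B$ is \emph{strongly separable} if $B$ is finitely generated projective over $R$ and projective over $B\otimes_RB$. An extension $L/k$ is \emph{componentially locally strongly separable} (\emph{clss}) if, for all $x\in S(k)$, the algebra $k_x\otimes_kL$ is a directed colimit of strongly separable extensions of $k_x$.
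\end{definition}

We need only the following consequence of this condition.

\begin{lemma}\label{flat}
A clss extension is faithfully flat.
\end{lemma}

\section{Galois theory}\label{s:galois}

Throughout this section, $k\to L$ is a faithfully flat, auto-split homomorphism of difference rings, and $f$ is the corresponding morphism in the opposite category. Unadorned tensor products are over $k$, and they are $L$-algebras through the first factor. A \emph{$k$-homomorphism} is a map of the underlying $k$-algebras, with no condition on $\sigma$. We put
$$
P=S(L),\qquad \Phi(A)=S(L\otimes A),\qquad G=\Phi(L),\qquad \Gamma(X)=\Gamma(X,L).
$$
The structure map of a space over $P$ is denoted by $p$.

\subsection{The Galois groupoid}

We begin by describing the points of $\Phi(A)$.

\begin{lemma}\label{points}
Let $A$ be a split difference $k$-algebra. The points $x\in\Phi(A)$ over $u\in P$ correspond bijectively to the $k$-homomorphisms $x:A\to L_u$, by the rule
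$$
(l\otimes a)(x)=l(u)\,x(a).
$$
With this identification,
\begin{equation}\label{sigma-pt}
x\circ\sigma_A=\sigma_L\circ\sigma(x).
\end{equation}
\end{lemma}

\begin{proof}
The $k$-homomorphisms $A\to L_u$ correspond to the $L$-algebra maps $L\otimes A\to L_u$. By \ref{pierce}(2), such a map factors through a unique stalk $(L\otimes A)_x$, and $x$ lies over $u$. For each $x$ over $u$, the map $L_u\to(L\otimes A)_x$ is bijective by \eqref{split-trivial}, so its inverse is the only $L$-algebra map $(L\otimes A)_x\to L_u$. This gives the bijection. Formula \eqref{sigma-pt} is \eqref{sigma-fn} for $m=1\otimes a$.
\end{proof}

Let $t,s:G\to P$ be induced by the first and second factors of $L\otimes L$, respectively. By \ref{points}, a point $g\in G$ is a $k$-homomorphism $L\to L_{t(g)}$. It factors through the map $L_{s(g)}\to L_{t(g)}$ determined by
$$
L_{s(g)}\longrightarrow(L\otimes L)_g\xleftarrow{\ \sim\ }L_{t(g)},
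$$
which we also call $g$. The flip of $L\otimes L$ interchanges its two $L$-algebra structures, so both are trivial and the left arrow is bijective too. Conversely, by \ref{points}, each $k$-isomorphism $L_v\to L_u$ comes from a unique point of $G$. Thus
$$
G=\coprod_{u,v\in P}\{k\text{-isomorphisms }g:L_v\to L_u\},\qquad s(g)=v,\quad t(g)=u.
$$
This set is a groupoid under composition of maps, with identities $1_u$. For $A$ split, it acts on the set $\Phi(A)$ by $gx=g\circ x$.

\begin{notation}
For $X\to P$ in $\cP$, we regard
$$
G\times_PX=\{(g,x):s(g)=p(x)\}
$$
as an object of $\cP$ over $P$ through $(g,x)\mapsto t(g)$. A \emph{$G$-action} on $X$ is a morphism $G\times_PX\to X$ in $\cP$ over $P$, written $(g,x)\mapsto gx$, such that $1_{p(x)}x=x$ and $h(gx)=(hg)x$. The $G$-actions and the equivariant $\cP$-morphisms over $P$ form the category $[G,\cP]$.
\end{notation}

\begin{lemma}\label{product}
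For $X\to P$ in $\cP$, the $L$-algebra $L\otimes\Gamma(X)$ is trivial, with spectrum $G\times_PX$ in $\cP$. Under the resulting identification $L\otimes\Gamma(X)=\Gamma(G\times_PX)$,
\begin{equation}\label{tensor}
(l\otimes m)(g,x)=l(t(g))\,g(m(x)).
\end{equation}
\end{lemma}

\begin{proof}
Write $L\otimes\Gamma(X)=(L\otimes L)\otimes_L\Gamma(X)$, where $L$ acts on the second factor of $L\otimes L$. By \ref{base-change}, the spectrum is $G\times_PX$, and the stalk at $(g,x)$ is
$$
(L\otimes L)_g\otimes_L\Gamma(X)_x\simeq(L\otimes L)_g\simeq L_{t(g)}.
$$
Choose $l'\in L$ with $l'(s(g))=m(x)$. In this stalk, $l\otimes m$ has the same image as $l\otimes l'$, which is $l(t(g))\,g(m(x))$.
\end{proof}

\begin{proposition}\label{groupoid}
The groupoid $G$ is a groupoid in $\cP$, and $\Phi$ is a functor from $\Split_k(f)$ to $[G,\cP]$.
\end{proposition}

\begin{proof}
The axioms hold because all the operations are compositions of maps. To see that the operations are morphisms in $\cP$, we exhibit each as $S$ of a homomorphism of difference rings.

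This holds for $s$ and $t$ by definition. Inversion is induced by the flip. The map $u\mapsto1_u$ is induced by multiplication $L\otimes L\to L$, as $(l\otimes l')(1_u)=(ll')(u)$. For $A$ split, we have $L\otimes A=\Gamma(\Phi(A))$, and \eqref{tensor} gives
$$
(l\otimes1\otimes a)(g,x)=l(t(g))\,g(x(a))=(l\otimes a)(gx).
$$
So the action on $\Phi(A)$ is induced by $l\otimes a\mapsto l\otimes1\otimes a$. The case $A=L$ is the composition in $G$.

Finally, a homomorphism $\theta:A\to B$ of split difference algebras induces the map $S(1\otimes\theta):y\mapsto y\circ\theta$, which is equivariant.
\end{proof}

The structure maps just found are those that define $\Gal[f]$ in \cite[3.1]{TW}. Hence $G=\Gal[f]$.

\subsection{Equivariant functions}

For a $G$-action $X$, let
$$
\Psi(X)=\{m\in\Gamma(X): m(gx)=g(m(x))\text{ for all }(g,x)\in G\times_PX\}.
$$
This is a $k$-subalgebra of $\Gamma(X)$. It is stable under $\sigma$: for $m\in\Psi(X)$, formula \eqref{sigma-fn} and the case $A=L$ of \eqref{sigma-pt} give
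\begin{align*}
(\sigma m)(gx)&=\sigma_L\bigl(m(\sigma(g)\sigma(x))\bigr)
=(\sigma_L\circ\sigma(g))\bigl(m(\sigma(x))\bigr)\\
&=(g\circ\sigma_L)\bigl(m(\sigma(x))\bigr)=g\bigl((\sigma m)(x)\bigr).
\end{align*}
Precomposition of functions makes $\Psi$ a contravariant functor from $[G,\cP]$ to difference $k$-algebras.

\begin{proposition}\label{key}
For every $G$-action $X$, multiplication
$$
\mu:L\otimes\Psi(X)\to\Gamma(X)
$$
is an isomorphism of difference $L$-algebras.
\end{proposition}

\begin{proof}
The map $\mu$ is a homomorphism of difference $L$-algebras, so we must show that it is bijective. For $m\in\Gamma(X)$, put
$$
(\rho m)(g,x)=m(gx).
$$
The action is continuous over $P$, so $\rho m$ lies in $\Gamma(G\times_PX)=L\otimes\Gamma(X)$. By \eqref{tensor}, the $k$-linear map $\delta m=\rho m-1\otimes m$ satisfies
$$
(\delta m)(g,x)=m(gx)-g(m(x)),
$$
and so its kernel is $\Psi(X)$. Since $L$ is flat, $L\otimes\Psi(X)$ is the kernel of
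$$
1\otimes\delta:L\otimes\Gamma(X)\to L\otimes\Gamma(G\times_PX)=\Gamma(G\times_PG\times_PX).
$$
For $F=l\otimes m$, applying \eqref{tensor} to $G\times_PX$ and then to $X$ yields
\begin{align*}
((1\otimes\delta)F)(h,g,x)&=l(t(h))\,h\bigl(m(gx)-g(m(x))\bigr)\\
&=F(h,gx)-F(hg,x).
\end{align*}
By additivity, the two ends agree for every $F$. Therefore
\begin{equation}\label{kernel}
L\otimes\Psi(X)=\{F\in\Gamma(G\times_PX):F(h,gx)=F(hg,x)\text{ for all }(h,g,x)\}.
\end{equation}
Each $\rho m$ belongs to this set, because $h(gx)=(hg)x$. By \eqref{tensor} again, $(\mu F)(x)=F(1_{p(x)},x)$. Hence $\mu\rho m=m$, and for $F$ as in \eqref{kernel},
$$
(\rho\mu F)(g,x)=F(1_{t(g)},gx)=F(g,x).
$$
Thus $\rho$ is inverse to $\mu$.
\end{proof}

\subsection{Galois theory for difference rings}

We can now prove the correspondence.

\begin{theorem}\label{main}
Let $L/k$ be an extension of difference rings whose underlying ring extension is auto-split and clss, or, more generally, auto-split and faithfully flat.
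\begin{enumerate}
\item The objects of $\Split_k(f)$ are the difference $k$-algebras whose underlying algebra is split by the ring underlying $L$.
\item The diagram $\Gal[f]=(S(L\otimes_kL)\rightrightarrows S(L))$ is a difference profinite groupoid, that is, a groupoid in $\cP$.
\item The functor $\Phi:A\mapsto S(L\otimes_kA)$ is an equivalence
$$
\Split_k(f)\simeq[\Gal[f],\cP],
$$
with quasi-inverse $\Psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is \eqref{split-trivial}. Together with \ref{flat}, it shows that the assumptions of this section hold. Part (2) is then \ref{groupoid}.

Let $X$ be a $G$-action. By \ref{key} and \ref{functions}(2), the algebra $\Psi(X)$ is split, and
$$
S(\mu):X\to\Phi(\Psi(X))
$$
is an isomorphism in $\cP$ over $P$. It sends $x$ to the homomorphism $\ev_x:m\mapsto m(x)$, so it is natural in $X$. It is equivariant, since $\ev_{gx}=g\circ\ev_x$ on $\Psi(X)$ by definition.

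Let $A$ be split, so that $L\otimes A=\Gamma(\Phi(A))$. The element $1\otimes a$ is the function $x\mapsto x(a)$, which is equivariant. Hence $a\mapsto1\otimes a$ is a natural homomorphism of difference $k$-algebras
$$
\iota:A\to\Psi(\Phi(A)).
$$
The composite
$$
L\otimes A\xrightarrow{\ 1\otimes\iota\ }L\otimes\Psi(\Phi(A))\xrightarrow{\ \mu\ }L\otimes A
$$
is the identity, and $\mu$ is bijective by \ref{key}. So $1\otimes\iota$ is bijective, and by faithful flatness so is $\iota$. This proves (3).
\end{proof}

\begin{remark}
If $L$ is connected, then $P$ is a point and $G$ is the group of $k$-automorphisms of the ring $L$. The space $\Phi(A)$ consists of the $k$-homomorphisms $A\to L$, and $\Psi(X)$ is the ring of locally constant equivariant functions $X\to L$. For fields, these are the descriptions given in \cite[Theorem~3.42]{TW}.
\end{remark}

\appendix

\section{Proofs for Section~\ref{s:pierce}}\label{ap:proofs}

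\begin{proof}[Proof of \ref{pierce}]
(1) As $x$ is closed under products, the ideal defining $R_x$ is the union of the ideals $R(1-e)$ for $e\in x$. We have $r\in R(1-e)$ exactly when $re=0$, and then $r$ vanishes on $D(e)$.

(2) Since $0\notin x$, part (1) gives $R_x\neq0$. If $r(x)$ is idempotent, choose $e\in x$ with $(r^2-r)e=0$. Then $re$ is idempotent, so $re$ or $1-re$ lies in $x$, and $r(x)=(re)(x)$ is $1$ or $0$. A homomorphism $\varphi$ to a connected ring factors through $R_x$ exactly when $x$ is contained in, hence equal to, the ultrafilter $\{e:\varphi(e)=1\}$.

(3) Every open cover of $S(R)$ is refined by a finite partition into sets $D(e_i)$, where the $e_i$ are orthogonal idempotents with sum $1$. If $r$ vanishes everywhere, then by (1) we may choose the $e_i$ with $re_i=0$, so $r=0$. A family that agrees with $r_i$ on each $D(e_i)$ is the image of $\sum_i r_ie_i$.
\end{proof}

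\begin{proof}[Proof of \ref{base-change}]
Put $T=N\otimes_RM$, and let $y\in S(N)$ and $x\in S(M)$ lie over the same point $u\in S(R)$. As $M$ is trivial, the quotient
$$
Q=N_y\otimes_RM_x=N_y\otimes_{R_u}M_x\simeq N_y
$$
of $T$ is connected. By \ref{pierce}(2), the map $T\to Q$ factors through a unique stalk $T_z$, and $z$ lies over $(y,x)$. For any $z'$ over $(y,x)$, the map $T\to T_{z'}$ factors through $Q$, hence through $T_z$, so $z'=z$. The quotients $Q$ and $T_z$ thus factor through each other, and coincide. We have shown that $S(T)\to S(N)\times_{S(R)}S(M)$ is a continuous bijection of compact Hausdorff spaces, so it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of \ref{functions}]
(1) Given $m\in M$ and $x\in S(M)$, some $r\in R$ has the same image as $m$ in $M_x$. By \ref{pierce}(1), they agree on a neighbourhood of $x$. So the families given locally by elements of $M$ are those given locally by elements of $R$, and \ref{pierce}(3) applies.

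(2) By Stone duality, $S(C(X))=X$, and evaluation identifies each stalk of $C(X)$ with $\Z$. Hence $C(X)$ is a trivial $C(S(R))$-algebra. Since $\eta_R$ induces the identity of $S(R)$, base change \ref{base-change} along $\eta_R$ shows that $C_R(X)$ is trivial over $R$, with spectrum $S(R)\times_{S(R)}X=X$.

(3) If $c_M$ is bijective, then $M$ is trivial by (2). Conversely, let $M$ be trivial. The $R$-algebra map $c_M$ extends $\eta_M$, so it induces the identity of $S(M)$, and therefore the identity of each stalk $R_{p(x)}$. By (1) and (2), it is the identity of $\Gamma(S(M),R)$.
\end{proof}

\begin{proof}[Proof of \ref{flat}]
Let $K$ be the localisation of $k$ at a prime ideal, with residue field $\kappa$. It suffices to show that $K\otimes_kL$ is flat over $K$ and that $\kappa\otimes_kL\neq0$.

A local ring is connected, so $k\to K$ factors through a stalk $k_x$, and $K$ is a localisation of $k_x$. Write $k_x\otimes_kL$ as a directed colimit of finite projective extensions $B_i$ of $k_x$. Each $K\otimes_{k_x}B_i$ is a finite free $K$-module, and it is nonzero because it contains $K$. Thus $K\otimes_kL$ is a directed colimit of free modules, so it is flat. Likewise, $\kappa\otimes_kL$ is a directed colimit of nonzero rings, so it is nonzero.
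\end{proof}

\end{document}
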